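\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bCP}{\overline{\mathbb{C}P^2}}

\begin{document}

\title{Finite symmetries of symplectic ruled surfaces---deformation class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare symplectic and holomorphic actions of finite groups on rational and ruled surfaces. Every symplectic action of prime order can be deformed to a holomorphic one, and so can every finite action on an irrational ruled surface or on a conic bundle. An action of $(\Z/3)^2$ shows that a symplectic action need not itself be holomorphic.
\end{abstract}

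\tableofcontents

\section{Introduction}

Bertini sorted the birational involutions of the plane into those that preserve a pencil of rational curves and two further types, named after Geiser and himself. Bayle-Beauville gave a modern proof in \cite{BaBe00}, de Fernex treated all prime orders in \cite{dF04}, and Dolgachev-Iskovskikh treated finite groups in \cite{DoIs09}. A finite group of automorphisms of a projective surface preserves a K\"ahler form, so all of these actions are symplectic. We would like to know whether symplectic geometry produces any others.

For Hamiltonian circle actions in dimension four it does not, by Karshon \cite{Ka99}. Finite groups behave differently, since even a homologically trivial cyclic action need not extend to a circle action \cite{ChKe20}. Chen obtained classification results for cyclic and metacyclic groups acting on $\CP^2$ and on Hirzebruch surfaces (see \cite{Ch10}, \cite{Ch15}, and also \cite{ChKe19}). For larger rational surfaces, Chen-Li-Wu \cite{ChLiWu21} proved that a minimal action is either monotone or preserves a conic bundle, and they singled out the classification of the actions as the fundamental problem. Their theorem controls homology and provides a fibration, but it does not produce an invariant complex structure. The purpose of this paper is to construct one.

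Throughout, $G$ is a finite group. A closed symplectic four manifold is {\bf rational or ruled} if it is a blow-up of $\CP^2$ or of an $S^2$-bundle over a closed surface.

\begin{defn}
A {\bf symplectic $G$-surface} is a rational or ruled $(X,\omega)$ with an effective action of $G$ by symplectomorphisms. Two of them are {\bf deformation equivalent} if, after an equivariant diffeomorphism, their forms are joined by a path of $G$-invariant symplectic forms.
\end{defn}

\begin{defn}
A symplectic $G$-surface is {\bf K\"ahler} if $\omega$ is compatible with a $G$-invariant integrable complex structure. It is {\bf algebraic} if it is deformation equivalent to a K\"ahler one.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{thm: main}
A symplectic $G$-surface $(X,\omega)$ is algebraic in each of the following cases.

(1) $G$ has prime order.

(2) $X$ is not rational.

(3) $G$ acts trivially on $H_2(X,\Z)$ and $X\neq\CP^2$.

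(4) $X$ is an equivariant blow-up of a symplectic $G$-conic bundle, or of a $G$-surface with $b_2=2$.
\end{thm}

Here a symplectic $G$-conic bundle is, as in \cite{ChLiWu21}, an invariant genus zero Lefschetz fibration with one critical point in each singular fiber, whose fibers are holomorphic for an invariant compatible almost complex structure. Part (1) is the symplectic form of the theorems of Bertini and de Fernex. In the del Pezzo case no deformation is needed, and the conjugacy class is determined by homological information.

\begin{thm}\label{thm: six}
Let $X=\CP^2\#N\bCP$ with $N\ge2$ and $[\omega]=c_1(X)$. The subgroups $G\subset \mathrm{Symp}(X,\omega)$ of prime order $p$ for which $H^2(X,\Z)^G$ has rank one form a single conjugacy class if
$$(p,N)\in\{(2,7),(2,8),(3,6),(3,8),(5,4),(5,8)\},$$
and do not exist otherwise. All of them are K\"ahler. The first two classes are the Geiser and Bertini involutions.
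\end{thm}

For general actions, the strict form of the question has a negative answer.

\begin{thm}\label{thm: nonKahler}
There is an algebraic symplectic $(\Z/3)^2$-surface $(\CP^2\#12\bCP,\omega)$ such that $\omega$ tames no invariant integrable complex structure. In particular it is not K\"ahler.
\end{thm}

We remark that Theorem \ref{thm: main} covers every symplectic $G$-surface except the blow-ups of monotone surfaces with invariant lattice of rank one, for $G$ of composite order. We do not settle that case.

The strategy is taken from the classification of symplectic log Calabi-Yau surfaces by Li-Mak \cite{LiMa16}. They remember each blow-down by a marking, show that the marked deformation class survives blow-up and blow-down, and then treat the minimal models with rulings and Thurston's trick. We carry this out equivariantly and use it in both directions. Blow-downs lead to a minimal model. A minimal del Pezzo surface has no invariant ruling, so there we blow up again, along a marking, until a ruling of the \emph{quotient} lifts to a fibration. The fibers are then cyclic covers of a sphere with three or four branch points, and such a fibration can be made holomorphic. For four branch points we adapt the method of Kneser and Edmonds \cite{Ed79}, obtaining a variant of the Moishezon-Livn\'e theorem \cite{Mo77}. For $(p,N)=(3,6)$ and $(2,7)$ one could also start from the isotopy theorems for plane cubics and quartics \cite{Si03}, \cite{SiTi05}.

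In Section \ref{sec: marked} we introduce marked $G$-surfaces and prove the invariance statement, Proposition \ref{prop: marked}. Section \ref{sec: minimal} deals with the minimal models and proves Theorems \ref{thm: main} and \ref{thm: six}. Theorem \ref{thm: nonKahler} is proved in Section \ref{sec: example}.

\section{Deformation equivalence of marked $G$-surfaces}\label{sec: marked}

In this section all forms, almost complex structures and distinguished subsets are $G$-invariant. The group is allowed to be trivial.

\subsection{Homotopy and blow-up/down}

An almost complex structure is {\bf tame} if some symplectic form tames it. By averaging, that form can be taken invariant. A smooth path of tame structures is a {\bf tame homotopy}.

\begin{lemma}\label{lem: tame}
Let $\omega$ tame $J$. Then $(X,\omega)$ is algebraic if and only if a tame homotopy joins $J$ to an integrable structure.
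\end{lemma}

\begin{proof}
Taming is an open condition, and the forms taming a given structure make up a convex set. A partition of unity therefore turns a tame homotopy into a path of symplectic forms, with any taming forms at its ends. An integrable structure on $X$ is K\"ahler because $b_1(X)$ is even, and we can average a K\"ahler form. The converse holds because the invariant structures tamed by an invariant form make up a nonempty contractible space.
\end{proof}

Accordingly we also speak of $(X,J)$ being algebraic. A smooth family over $[0,1]$ of closed $G$-manifolds with normal crossing divisors is trivial, so we allow the manifold to vary in a tame homotopy.

\begin{defn}
A {\bf marking} of $(X,J)$ is a normal crossing union $Z$ of embedded $J$-holomorphic curves near which $J$ is integrable. The marked $G$-surface $(X,J,Z)$ is {\bf algebraic} if $J$ is joined to an integrable structure by a tame homotopy along which $Z$ stays holomorphic.
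\end{defn}

If $J$ is integrable near a finite orbit, we can form the complex blow-up there. With any taming form, it represents the deformation class of the usual small symplectic blow-up. This is the sense in which we use the word.

Near a fixed point of a cyclic group there are holomorphic coordinates in which the action is diagonal. A {\bf toric blow-up} is a sequence of blow-ups over such points, at fixed points of the coordinate torus. Its exceptional divisor is a disjoint union of chains of invariant spheres.

This section aims at the following equivariant counterpart of the marked blow-down of \cite{LiMa16}.

\begin{prop}\label{prop: marked}
Let $J$ be tame and integrable near a finite set. Let $(\hat X,\hat J)$ be obtained by blow-ups over this set, with exceptional divisor $Z$. Then $\hat J$ is tame, and the following hold.

(i) If $(X,J)$ is algebraic, so is $(\hat X,\hat J)$.

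(ii) If the blow-up is toric and $(\hat X,\hat J,Z)$ is algebraic, so is $(X,J)$.
\end{prop}

\subsection{Operations on marked $G$-surfaces}

Suppose $-J'J$ has no negative eigenvalue, and let $s:X\to[0,1]$ be an invariant function. We interpolate between $J$ and $J'$ by
\begin{equation}\label{eq: interpolate}
J^s=AJA^{-1},\qquad A=1-s+\tfrac s2(1-J'J).
\end{equation}
This equals $J$ where $s=0$ or $J'=J$, and it equals $J'$ where $s=1$. A subspace preserved by $J$ and $J'$ is preserved by $J^s$.

\vspace{1em}
$\bullet$ {\bf Local integrability}

\begin{lemma}\label{lem: integrable}
(a) Let $Z$ be a finite union of points and embedded $J$-curves, and let $Z_0$ be the union of some of them. Suppose that $J$ is integrable near $Z_0$ and that $Z$ has normal crossings outside $Z_0$. Then an arbitrarily $C^0$-small change of $J$, supported away from $Z_0$ and keeping $Z$ holomorphic, makes $J$ integrable near $Z$.

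(b) Let $J_t$ be a tame homotopy. Let $E$ be either a finite orbit, or an invariant $(-1)$-sphere which meets at most two other components of a normal crossing divisor $Z\supset E$ that is holomorphic for all $t$. Suppose $J_0$ and $J_1$ are integrable near $E$. Then we can change $J_t$, keeping its ends fixed and $Z$ holomorphic, so that it has holomorphic models near $E$ depending smoothly on $t$. The model is a vector space at a point, and a holomorphic line bundle along a sphere.
\end{lemma}

\begin{proof}
At a point $x$, choose a chart modelled on $T_xX$ which is equivariant for the stabilizer, is tangent to the identity, and makes the branches of $Z$ linear. The constant structure $J'=J(x)$ agrees with $J$ at $x$. Apply (\ref{eq: interpolate}) with $s=1$ near $x$ and $s$ supported in a small ball.

Along a curve $C$, choose a $J$-complex complement $\nu$ to $TC$, a $\bar\partial$-operator on $\nu$, and a tubular neighborhood $\nu\to X$ tangent to the identity. As $C$ has complex dimension one, the operator makes $\nu$ a holomorphic line bundle. The resulting integrable structure $J'$ agrees with $J$ at the points of $C$. Apply (\ref{eq: interpolate}) in a thin neighborhood of $C$. The change is small, so tameness is preserved.

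All these choices can be made equivariantly, with parameters, and extending given ones. For the tubular neighborhood this is done by patching invariant metrics.

For (a), first treat the points and nodes outside $Z_0$. Then treat the curves outside $Z_0$. Near each singular point of $Z$, take the data along a branch from a holomorphic chart in which that branch is an axis. Then $J'=J$ there.

For (b), at $t=0,1$ we take the data from a holomorphic identification with the model. For a sphere, this is obtained by contracting $E$ and choosing linearizing coordinates in which the at most two other branches are axes. Extend the data over $[0,1]$ so that the other components of $Z$ are fibers of $\nu$. They are then holomorphic for both structures in (\ref{eq: interpolate}).
\end{proof}

\vspace{1em}
$\bullet$ {\bf Blow-up and blow-down}

\vspace{1em}
The next fact is standard (compare \cite{McPo94}).

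\begin{lemma}\label{lem: blow}
Let $\pi:(\hat X,\hat J)\to(X,J)$ be the blow-up of a finite orbit near which $J$ is integrable. Then $\hat J$ is tame if and only if $J$ is.
\end{lemma}

\begin{proof}
If $\omega$ tames $J$, then $\pi^*\omega+\epsilon\kappa$ tames $\hat J$ for small $\epsilon>0$. Here $\kappa$ is a closed form that is positive on the exceptional spheres.

Conversely, let $\hat\omega$ tame $\hat J$. Identify a neighborhood of an exceptional sphere $E$ with the blow-up of a ball in $\C^2$, and let $\mathrm{pr}$ be its projection to $E$. The K\"ahler form $\kappa=\mathrm{pr}^*(\hat\omega|_E)+i\partial\bar\partial|z|^2$ has the same restriction to $E$ as $\hat\omega$. Hence $\kappa-\hat\omega=d\beta$ with $\beta=O(r)$, where $r$ is the distance to $E$. Choose a cut-off $\chi$, equal to $1$ near $E$, with $r|d\chi|$ small. Then
$$\hat\omega+d(\chi\beta)=(1-\chi)\hat\omega+\chi\kappa+d\chi\wedge\beta$$
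tames $\hat J$ and equals $\kappa$ near $E$.

Off $E$ we have $\kappa=i\partial\bar\partial\psi$, where $\psi=a\log|z|^2+O(1)$ and $a>0$. Replace $\psi$ by a regularized maximum of $\psi$ and $|z|^2-M$, with $M$ large. This gives a smooth form on $X$ taming $J$.
\end{proof}

\vspace{1em}
$\bullet$ {\bf Changes along a fibration}

\vspace{1em}
A {\bf $J$-fibration} is an equivariant smooth map $f:X\to\Sigma$ onto a closed surface, together with a finite set $S\subset\Sigma$, such that

$\bullet$ over $\Sigma\setminus S$, the map $f$ is a submersion with $J$-holomorphic fibers, and

$\bullet$ over a neighborhood of $S$, the structure $J$ is integrable and $f$ is holomorphic for some complex structure on that neighborhood.

We orient $\Sigma$ compatibly with $J$. The next lemma is the trick of Thurston and Gompf \cite{Go04}.

\begin{lemma}\label{lem: Thurston}
Let $J$ be tame and let $(f,S)$ be a $J$-fibration. Suppose $J'$ equals $J$ over a neighborhood of $S$, makes the fibers holomorphic, and induces the same orientations on the fibers and on $X$. Then a tame homotopy joins $J$ to $J'$, and every curve that is holomorphic for both stays holomorphic along it.
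\end{lemma}

\begin{proof}
At a regular point, $J$ and $J'$ preserve the vertical plane $V$ and induce the same orientations on $V$ and $TX/V$. So $-J'J$ has positive eigenvalues, and (\ref{eq: interpolate}) with constant $s\in[0,1]$ defines a path $J^s$ preserving $V$.

Let $\omega$ tame $J$, let $\sigma$ be an area form on $\Sigma$, and put $\omega_M=\omega+Mf^*\sigma$ for $M\ge0$. Near $f^{-1}(S)$ this form tames $J^s=J$. On the remaining compact set, $\omega(v,J^sv)>0$ for $0\ne v\in V$, while $f^*\sigma(v,J^sv)\ge c|f_*v|^2$ for all $v$ and some $c>0$. Hence $\omega_M$ tames every $J^s$ when $M$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{prop: marked}}

\begin{proof}[Proof of Proposition \ref{prop: marked}]
Tameness of $\hat J$ is Lemma \ref{lem: blow}.

For (i), it is enough to blow up one orbit. Take a tame homotopy from $J$ to an integrable structure and apply Lemma \ref{lem: integrable}(b) at the orbit. The blow-ups form a smooth family, which is tame by Lemma \ref{lem: blow}. It starts at $\hat J$ and ends at an integrable structure.

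For (ii), let $E$ be the exceptional sphere of the last blow-up. It is invariant and meets at most two other components of $Z$. Apply Lemma \ref{lem: integrable}(b) to $E$ and to the given homotopy. The zero sections of the resulting line bundles can be contracted in a smooth family, and this family is tame by Lemma \ref{lem: blow}. The rest of $Z$ descends to a normal crossing divisor that is holomorphic throughout. The final structure is still integrable, and the initial one is the previous stage of the toric blow-up. We conclude by induction on the number of blow-ups.
\end{proof}

\section{Minimal models}\label{sec: minimal}

We write $K$ for the canonical class.

\subsection{Minimal reductions}

A symplectic $G$-surface is {\bf minimal} if it contains no invariant union of disjoint symplectic $(-1)$-spheres. Theorem 1.3 of \cite{ChLiWu21} concerns a minimal $G$-surface $\CP^2\#N\bCP$ with $N\ge2$. It states that either $H^2(X,\Z)^G=\Z K$, $3\le N\le8$ and $\omega$ is monotone, or $H^2(X,\Z)^G$ has rank two and $X$ is a symplectic $G$-conic bundle.

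\begin{lemma}\label{lem: reduction}
Every rational symplectic $G$-surface is an iterated equivariant blow-up of one of the following.

$\bullet$ Case $(A)$: $b_2(X)=2$.

$\bullet$ Case $(B)$: $X$ is a symplectic $G$-conic bundle.

$\bullet$ Case $(C)$: $X=\CP^2$.

$\bullet$ Case $(D)$: $X=\CP^2\#N\bCP$ is monotone, $3\le N\le8$, and $H^2(X,\Z)^G=\Z K$.

If $G$ acts trivially on homology and the surface is not $\CP^2$, we can reach Case $(A)$.
\end{lemma}

\begin{proof}
An invariant union of disjoint symplectic $(-1)$-spheres is holomorphic for some invariant tame $J$. By Lemma \ref{lem: integrable}(a) we can take $J$ integrable near it, and by Lemma \ref{lem: blow} the contraction is tame. Repeat until $b_2\le2$ or the surface is minimal, and apply the theorem just quoted.

If the action on homology is trivial and $b_2\ge3$, that theorem shows that the surface is not minimal. Each sphere in an invariant union is then invariant by itself, so we can lower $b_2$ one step at a time.
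\end{proof}

For prime order we can enumerate Case $(D)$. An isolated fixed point has {\bf type $(1,q)$} if some generator acts there by $(\zeta,\zeta^q)$, with $\zeta$ a primitive $p$-th root of unity.

\begin{lemma}\label{lem: table}
In Case $(D)$, suppose $G$ has prime order $p$. Then the fixed set consists of at most one connected surface $C$ and of isolated points, as follows.
\begin{center}
\begin{tabular}{c|c|c|l}
$p$ & $N$ & $[C]$ & isolated points\\ \hline
$2$ & $7$ & $-2K$ & none\\
$2$ & $8$ & $-3K$ & one, of type $(1,1)$\\
$3$ & $6$ & $-K$ & none\\
$3$ & $8$ & $-2K$ & one, of type $(1,1)$\\
$5$ & $4$ & $C=\emptyset$ & two, of type $(1,-1)$\\
$5$ & $8$ & $-K$ & one, of type $(1,-1)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The group acts through the Weyl group $W_N$ on the root lattice $K^\perp$, without fixed vectors. Hence $p-1$ divides $N$. We have $-1\in W_N$ only for $N=7,8$. An element of order three in $W_4=S_5$ has a fixed vector, and $7$ does not divide $|W_6|$. This leaves the six pairs listed.

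Put $d=K^2=9-N$. A fixed surface is symplectic and has an invariant class, so this class is a positive multiple of $-K$. Two fixed surfaces would therefore intersect. Write $[C]=-mK$, with $m=0$ if there is no fixed surface. By the Lefschetz and adjunction formulas, the number of isolated points is
$$k=3-\frac N{p-1}+(m^2-m)d.$$
Let $k_\pm$ count the points of type $(1,\mp1)$. The quotient has signature $1$, and for $p=5$ the remaining type $(1,2)$ has signature defect zero. So the $G$-signature theorem \cite{AtSi68} gives
$$N+p-1=\frac{p^2-1}3\,m^2d+\frac{(p-1)(p-2)}3\,(k_+-k_-).$$
For $p=2$ this says $m^2d=N+1$. In the other four cases, in the order listed, it says
$$k_+-k_-=12-12m^2,\quad 15-4m^2,\quad 2-10m^2,\quad 3-2m^2,$$
while
$$k=3(m^2-m),\quad m^2-m-1,\quad 2+5(m^2-m),\quad 1+m^2-m.$$
The inequality $|k_+-k_-|\le k$ forces $m=1,2,0,1$ respectively, and the table follows.
\end{proof}

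\subsection{Rulings}

A {\bf fiber class} is the class $F$ of an embedded sphere of square zero that is symplectic for some form deformation equivalent to $\omega$. By \cite{Mc90}, the Gromov-Witten count of spheres in this class through a point is one. We call $F$ {\bf $J$-nef} if it pairs non-negatively with all $J$-curves.

\begin{lemma}\label{lem: ruling}
Let $J$ be tame, let $F$ be an invariant $J$-nef fiber class, and let $D$ be a marking, possibly empty. After an arbitrarily small change of $J$ away from $D$, there is a $J$-fibration $(f,S)$ with the following property. Each fiber over $\Sigma\setminus S$ is an embedded sphere in class $F$ that meets $D$ transversally in $D\cdot F$ distinct points. We can require $S$ to contain the image of any given finite invariant set.
\end{lemma}

\begin{proof}
By Gromov compactness, every point lies on a connected $J$-curve in class $F$ with rational components. Since $F$ is nef, each component is orthogonal to $F$. The form on $F^\perp$ is negative semidefinite, and its radical is spanned by the primitive class $F$. Together with positivity of intersections, this shows that two such curves coincide or are disjoint. It also shows that at most $b_2(X)$ of them are reducible.

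The irreducible ones are embedded, by adjunction, and they form a smooth sphere bundle by automatic transversality \cite{HoLiSi97}. The reducible ones are normal crossing trees of embedded spheres, with the intersection numbers of a blown-up fiber. This follows from adjunction as in the algebraic case; see \cite{LiZh15}.

Use Lemma \ref{lem: integrable}(a) to make $J$ integrable near the reducible fibers. The class $F$ stays nef, because a fiber stays holomorphic. Should new reducible fibers appear, we repeat the step, keeping those already treated. The bound above shows that this ends. Near a reducible fiber, contracting $(-1)$-curves produces a smooth rational curve of square zero, which has a neighborhood $\Delta\times\CP^1$ with $\Delta$ a disc. So the ruling is holomorphic there, and we obtain a $J$-fibration $f$.

On a component of $D$ that is not contained in a fiber, the local degree of $f$ at each point is the positive intersection multiplicity with the fiber. Thus $f$ is a branched cover on that component, and the Riemann-Hurwitz formula bounds the number of tangent fibers independently of $J$. We apply Lemma \ref{lem: integrable}(a) in the same way to the tangent fibers, and to the fibers through the nodes of $D$ and through the given finite set. Let $S$ be the image of all the fibers treated.
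\end{proof}

We will use two sources of nef fiber classes.

$\bullet$ If $X$ is rational with $b_2=2$, a fiber class of least area is $J$-nef for every tame $J$ (\cite{Gr85}, \cite{AbMc00}).

$\bullet$ If $X$ is not rational, its fiber class $F$ is unique and is $J$-nef for every tame $J$. Indeed, every sphere has zero intersection with $F$, and a curve of positive genus is not a component of a rational curve in class $F$.

\subsection{Deformation classes of minimal models}

\subsubsection{Conic bundles}

\begin{prop}\label{prop: conic}
Let $J$ be tame and let $F$ be an invariant $J$-nef fiber class. Let the marking $Z$ be empty or a single sphere with $Z\cdot F=1$. Then $(X,J,Z)$ is algebraic.
\end{prop}

\begin{proof}
Take the fibration $(f,S)$ of Lemma \ref{lem: ruling}. Choose an invariant complex structure on $\Sigma$ that extends the given one near $S$.

Over $\Sigma\setminus S$ we have a smooth family of Riemann spheres. It is associated to a smooth principal bundle whose group is $PGL_2(\C)$ if $Z$ is empty, and is the affine group fixing $\infty$ otherwise. The group $G$ acts on this bundle. Over a punctured neighborhood of $S$ the bundle is holomorphic.

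Connections form an affine space. So there is an invariant connection whose $(0,1)$-part near $S$ is that holomorphic structure. Since $\Sigma$ is a curve, the $(0,1)$-part of any connection is integrable. We obtain an invariant integrable $J'$ which equals $J$ over a neighborhood of $S$, equals $J$ on the fibers, and makes $Z$ holomorphic. Now apply Lemma \ref{lem: Thurston}.
\end{proof}

\begin{prop}\label{prop: easy}
Cases $(A)$ and $(B)$ are algebraic. So is Case $(C)$ when $G$ is cyclic.
\end{prop}

\begin{proof}
In Case $(B)$ the fiber class is invariant and is nef for the structure of the conic bundle. In Case $(A)$ a fiber class of least area is invariant, unless $X=S^2\times S^2$ and $G$ exchanges the two factors. Apart from this exception, Proposition \ref{prop: conic} applies.

In the exceptional case the two classes have equal area, so an invariant tame $J$ has two transverse rulings. They identify $X$ with $\Sigma_1\times\Sigma_2$, where $G$ acts on $\Sigma_1\sqcup\Sigma_2$. Choose an invariant conformal structure and area form on this union. The product form tames $J$ and is K\"ahler for the product complex structure.

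In Case $(C)$, the Lefschetz formula gives a fixed point. Make $J$ integrable near it and blow it up. The exceptional sphere is a section of the invariant ruling. Proposition \ref{prop: conic} and Proposition \ref{prop: marked}(ii) finish the proof.
\end{proof}

\subsubsection{Quotients of del Pezzo surfaces}

For the rest of this subsection, $G$ has prime order $p$ and we are in Case $(D)$. The resolved quotient of $X$ will supply the fibration that $X$ lacks.

Near an isolated fixed point, take equivariant Darboux coordinates and the standard complex structure. Identify a neighborhood of $C$ equivariantly with a disc bundle in a Hermitian line bundle, so that
$$\omega=\omega|_C+d(\rho\,\alpha),\qquad \rho=|w|^2/2.$$
Here $w$ is the fiber coordinate and $\alpha$ is a connection form. The connection defines an integrable structure compatible with $\omega$. Extend these to an invariant $J$ tamed by $\omega$.

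The quotient is smooth along the image $B$ of $C$, with normal coordinate $u=w^p$, and $B^2=pC^2$. Let $Y_0$ be the minimal resolution of $X/G$. A point of type $(1,1)$ becomes a sphere $\sigma$ of square $-p$. For $p=5$, a point of type $(1,-1)$ becomes a chain of four $(-2)$-spheres. The structure $J$ descends to $Y_0$ and is integrable near $B$ and near these spheres.

The descended structure is tame. Near $B$, replace $\rho$ in the formula above by an increasing function of $\rho$ that is a multiple of $|u|^2$ near $B$ and equals $\rho$ farther out. Near an isolated point, replace the flat form by a K\"ahler form on the resolution that agrees with it outside a small neighborhood and gives the new spheres small area.

The class $K_X$ is the pull-back of $K_{X/G}+(1-\frac1p)B$. Hence $K_{Y_0}$ has negative area for the form just constructed, and $Y_0$ is rational or ruled by \cite{Liu96}, \cite{OhOn96}. It is rational because $b_1(Y_0)=0$. Also $b_2(Y_0)$ is one more than the number of spheres in the resolution.

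If there is no isolated fixed point, let $Y$ be the blow-up of $Y_0$ at a point of $B$, and let $D$ consist of the proper transform of $B$ and the exceptional sphere $e$. Otherwise let $Y=Y_0$, and let $D$ consist of $B$ and the spheres of the resolution. A small change of $J$ on $Y$, supported away from $D$, lifts to a small invariant change on $X$. We make such changes freely.

\begin{lemma}\label{lem: quotient}
After such a change, $Y$ has a $J$-nef fiber class $F$ with $D\cdot F=4$ if $p=2$, and $D\cdot F=3$ if $p$ is odd.
\end{lemma}

\begin{proof}
We go through the table in Lemma \ref{lem: table}.

$\bullet$ $(p,N)=(2,7)$ or $(3,6)$. Here $Y_0=\CP^2$ and $B^2=16$ or $9$, so $B$ has degree $4$ or $3$. The fiber class $F$ of $Y$ meets $e$ once, and meets the proper transform of $B$ three times or twice.

$\bullet$ $(p,N)=(2,8)$ or $(3,8)$. Here $b_2(Y)=2$ and $\sigma^2=-p$. By adjunction and positivity of area, $\sigma\cdot F=1$ for the fiber class $F$ of least area. Since $B$ is disjoint from $\sigma$, its class is $k(\sigma+pF)$ with $k=B\cdot F$. From $pk^2=B^2=pC^2$ we get $k=3$ or $2$.

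$\bullet$ $(p,N)=(5,8)$. Here $Y=\CP^2\#4\bCP$. The chain spans a sublattice of $K_Y^\perp$ with the same rank and discriminant, so it is a system of simple roots of $K_Y^\perp\cong A_4$. In a suitable basis with $K_Y=-3H+\sum E_i$, it is
$$E_1-E_2,\quad E_2-E_3,\quad E_3-E_4,\quad H-E_1-E_2-E_3.$$
The curve $B$ is orthogonal to the chain and has square $5$, so $[B]=-K_Y$. The class $F=H-E_1$ meets $B$ twice, meets the first sphere once, and is orthogonal to the others.

$\bullet$ $(p,N)=(5,4)$. Here $Y=\CP^2\#8\bCP$, and $D$ consists of two chains $C_1,\dots,C_4$ and $C_1',\dots,C_4'$. They span a sublattice $A_4\oplus A_4$ of index five in $K_Y^\perp\cong E_8$.

The quotient of these lattices is an isotropic subgroup of the discriminant group $\Z/5\oplus\Z/5$. The $j$-th fundamental weight of $A_4$ has norm $j(5-j)/5$, so this subgroup is generated by the classes of the first weight of one chain and the $j$-th weight of the other, with $j=2$ or $3$. Hence there is $r\in K_Y^\perp$ with $r^2=-2$ and $r\cdot C_1=r\cdot C_j'=1$, orthogonal to the other six spheres. Put
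$$F=C_1+2(r-K_Y)+C_j'.$$
Then $F^2=0$ and $K_Y\cdot F=-2$. Moreover $F$ meets each of $C_2$, $C'_{j-1}$, $C'_{j+1}$ once and is orthogonal to the rest of $D$. The vector $F+2K_Y\in K_Y^\perp$ has square $-4$, and the Weyl group of $E_8$ is transitive on such vectors. So $F$ lies in the Weyl orbit of $H-E_1$.

It remains to check that $F$ is a nef fiber class when $p=5$. The Weyl group is realized by diffeomorphisms \cite{Wa64}, and symplectic forms on $Y$ with the same canonical class are deformation equivalent \cite{LiLiu01}. Hence $F$ is a fiber class.

Choose $J$ generic outside a small regular neighborhood $U$ of $D$. Let $\Gamma$ be an irreducible $J$-curve that is not a component of $D$. If $\Gamma\not\subset U$, its index is non-negative, and adjunction shows that $\Gamma^2\ge0$ or that $\Gamma$ is an exceptional sphere. In the first case $F\cdot\Gamma\ge0$ by the light cone lemma. In the second, $F\cdot\Gamma\ge 0$ because both classes have nonzero Gromov-Witten invariants.

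Suppose $\Gamma\subset U$. If it lay near a chain, it would pair non-negatively with all spheres of the chain. By negative definiteness its class would be a non-positive combination of them, contradicting positivity of area. So $[\Gamma]$ is a positive multiple of $[B]$, and again $F\cdot\Gamma\ge0$.
\end{proof}

In the chosen coordinates, $Y$ is obtained from $X/G$ by a toric modification. Refining fans, we find a toric blow-up $\hat X\to X$, with exceptional divisor $Z$, such that the quotient map extends to a map $q:\hat X\to Y$. This map is holomorphic near $q^{-1}(D)$ and is a $p$-fold covering elsewhere.

The map $q$ is branched along every component of $D$. Indeed, the primitive generators of the new rays are $\frac1p(1,1)$, the vectors $\frac15(i,5-i)$, and $(1,\frac1p)$ for $e$. None of them lies in $\Z^2$.

Apply Lemma \ref{lem: ruling} to $(Y,D,F)$, and let $S$ contain the images of all curves contracted by $q$. Then
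$$\hat f=f\circ q:\hat X\to \Sigma=S^2$$
is a $\hat J$-fibration on whose base $G$ acts trivially. Each fiber over $\Sigma\setminus S$ is a $p$-fold cyclic cover of a sphere, branched at $D\cdot F$ points. Every component of $Z$ either lies over $S$ or is a section fixed pointwise by $G$.

\subsubsection{Three branch points}

\begin{prop}\label{prop: three}
If $p$ is odd, then $(\hat X,\hat J,Z)$ is algebraic.
\end{prop}

\begin{proof}
Over a small disc $U\subset\Sigma\setminus S$, order the three branch points. On each fiber of $f$ let $\xi$ be the holomorphic coordinate that sends them to $0,1,\infty$. Then $(f,\xi)$ is a diffeomorphism onto $U\times\CP^1$. It lifts to an identification of $\hat f^{-1}(U)$ with $U\times\Gamma$, where $\Gamma$ is a fixed cyclic cover of $\CP^1$.

This lift is smooth along the ramification locus. To see it near $\xi=0$, let $u=w^p$ be a local holomorphic equation for $D$. The fibers of $f$ are holomorphic graphs over the $u$-disc, so $\xi=uh$ with $h$ smooth and nowhere zero. Thus $\xi^{1/p}=wh^{1/p}$.

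Two such trivializations differ by a locally constant isomorphism of curves, since there are only finitely many choices at each point of the base. Choose a complex structure on $\Sigma$ extending the one near $S$. The product structures on the sets $U\times\Gamma$ then patch to an invariant integrable structure $J'$ over $\Sigma\setminus S$.

Near $S$ the function $\xi$ is $J$-holomorphic, so $J'=\hat J$ there and $J'$ extends to $\hat X$. The horizontal components of $Z$ are constant sections in our trivializations, so they are $J'$-holomorphic. Lemma \ref{lem: Thurston} completes the proof.
\end{proof}

\subsubsection{Four branch points}

With four branch points the fibers have a modulus, and we must make it vary holomorphically. Let $\mathbb{H}$ be the upper half plane and let $j:\mathbb{H}\to\C$ be the modular function.

\begin{lemma}\label{lem: Kneser}
Let $S$ be a nonempty finite subset of the oriented sphere. Let $\tau$ be a smooth map from the universal cover of $S^2\setminus S$ to $\mathbb{H}$, equivariant for a homomorphism $\pi_1(S^2\setminus S)\to SL_2(\Z)$. Suppose that, in some positive complex coordinate near each point of $S$, the map $\tau$ is holomorphic and $j\circ\tau$ has a pole. Then there are a positive complex structure on $S^2$ and a holomorphic map $\tau'$, equivariant for the same homomorphism, which agree with the given data near $S$.
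\end{lemma}

\begin{proof}
We regard $\tau$ as a map $\phi$ from $S^2\setminus S$ to the orbifold $\mathbb{H}/PSL_2(\Z)$. This orbifold is the $j$-plane, with cone points of orders $3$ and $2$ at $0$ and $1728$. We will homotope $\phi$ through orbifold maps, keeping it fixed near $S$, to an orientation preserving branched cover. Pulling back the complex structure then proves the lemma.

The line $\ell=\{\mathrm{Re}\,j=864\}$ cuts the orbifold into half planes $O_2$ and $O_3$. Each $O_m$ is the quotient of a disc by $\Z/m$. Make $\phi$ transverse to $\ell$; it is already transverse near $S$. Then $\phi^{-1}(\ell)$ consists of finitely many circles, and of arcs with ends in $S$.

Orient $\phi^{-1}(\ell)$ and $\ell$ as the boundaries of $\phi^{-1}(O_3)$ and $O_3$. Near $S$, the map $\phi$ respects these orientations. Hence every arc maps to $\ell$ with degree one. After a homotopy, $\phi$ maps each arc diffeomorphically onto $\ell$ and is an orientation preserving local diffeomorphism near it.

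A component $R$ of the complement of $\phi^{-1}(\ell)$ maps to some $O_m$. Its boundary consists of circles, and of closed chains of arcs with corners in $S$. A chain of $d$ arcs winds $d$ times around the boundary of $O_m$.

We first remove the circles. Arcs exist because $S\neq\emptyset$. So if there is a circle, some region $R$ has both a circle and a chain in its boundary. Join them by an embedded path in $R$. The image of this path has its ends on $\ell$, so it determines an element of $\pi_1^{orb}(O_m)=\Z/m$. Extending the path along the chain past one corner changes this element by a generator. We can therefore choose the path so that the element is trivial. A homotopy of $\phi$ near the path now pushes it across $\ell$, and this joins the circle to an arc. After finitely many steps no circles remain.

Each region $R$ is now a planar surface bounded by chains, with $d_1,\dots,d_b$ arcs. The boundary loops sum to zero in $H_1(R)$, so $m$ divides $\sum d_i$. Take a rational function with $b$ poles of orders $d_i$, and with $\sum d_i/m$ zeros of order $m$. On the preimage of a large disc, it defines an orbifold branched cover of $O_m$ by a planar surface with these boundary degrees. Identify that surface with $R$ so that the cover agrees with $\phi$ near the boundary.

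The homotopy classes of orbifold maps $R\to O_m$ relative to the boundary form a torsor over $H^1(R,\partial R;\Z/m)$. They are detected on paths from the first boundary component to the other ones. Altering our identification by turning the $i$-th boundary component through one arc changes the value on the $i$-th path by a generator. So we can arrange that the branched cover is homotopic to $\phi|_R$ relative to the boundary. Doing this in every region gives the required homotopy.
\end{proof}

\begin{prop}\label{prop: four}
If $p=2$, then $(\hat X,\hat J,Z)$ is algebraic.
\end{prop}

\begin{proof}
Here $f$ is a sphere bundle, and $D$ consists of a smooth trisection $B'$ and a section, which is $\sigma$ or $e$. We take for $\hat X$ the minimal resolution of the double cover of $Y$ branched along $D$. For $N=8$ this is $X$ blown up once. For $N=7$ it is $X$ blown up twice, the first exceptional curve lying over the node $B'\cap e$. In both cases the section lifts to the only horizontal component of $Z$.

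We first arrange that no three of the four branch points coincide in any fiber. Over a disc $\Delta$ around a point of $S$, write $Y=\Delta\times\CP^1$ with the section at infinity. Then $B'$ is given by a binary cubic with holomorphic coefficients. Add to it a small generic constant cubic, multiplied by a cut-off function on $\Delta$ that equals $1$ on a smaller disc $\Delta'$. Collisions of branch points still occur only over $\Delta'$, where the equation is holomorphic. Triple collisions have complex codimension two in the space of cubics, so they disappear.

The divisor keeps its normal crossings under this small perturbation, so the resolved double covers form a smooth family. Over $\Delta'$ and outside $\Delta$ they carry the natural almost complex structures. Over the annulus between, $\hat f$ is a submersion, and we choose nearby invariant structures for which the fibers, with their natural complex structures, and the section are holomorphic. This is a tame homotopy keeping $Z$ holomorphic.

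Now let $S$ be the set of points over which branch points collide. It is nonempty because $B'$ has positive genus, and it contains the image of the node of $D$, if there is one. Since no three points collide, the $j$-invariant of the fibers has a pole at each point of $S$.

Over $\Sigma\setminus S$ we have a smooth family of genus one curves with a section, and $G$ acts on each by $-1$. The Abel-Jacobi map identifies this family with the flat torus bundle with fibers $H_1(\cdot\,,\mathbb{R})/H_1(\cdot\,,\Z)$. The complex structures of the fibers are recorded by a period map $\tau$ as in Lemma \ref{lem: Kneser}.

The holomorphic map $\tau'$ given by that lemma makes the same torus bundle a holomorphic family of elliptic curves. In this structure $J'$, the zero section and the involution are holomorphic. Near $S$ we have $\tau'=\tau$, so $J'=\hat J$ there. Thus $J'$ extends to an invariant integrable structure on $\hat X$ for which $Z$ is holomorphic. Lemma \ref{lem: Thurston} applies.
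\end{proof}

\subsection{Proofs of Theorems \ref{thm: main} and \ref{thm: six}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $X$ is not rational, its fiber class is invariant and is nef for every tame $J$. So (2) follows from Proposition \ref{prop: conic}.

Let $X$ be rational. By Proposition \ref{prop: marked}(i), it is enough to show that some equivariant blow-down of $X$ is algebraic. Proposition \ref{prop: easy} gives (4), and together with Lemma \ref{lem: reduction} it gives (3).

For (1), the same two results leave only Case $(D)$. There the marked surface $(\hat X,\hat J,Z)$ is algebraic by Propositions \ref{prop: three} and \ref{prop: four}. Hence $(X,J)$ is algebraic by Proposition \ref{prop: marked}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: six}]
The invariant lattice contains no class of negative square, so the action is minimal. We are therefore in Case $(D)$, and $(p,N)$ is one of the six pairs by Lemma \ref{lem: table}.

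Theorem \ref{thm: main} joins $\omega$ to a K\"ahler form through invariant forms. Their classes are positive multiples of $c_1$, so we can rescale to make the class constant. The equivariant Moser lemma shows that $(X,\omega)$ is K\"ahler. It is then a del Pezzo surface with invariant Picard group of rank one.

These were classified in \cite{BaBe00} and \cite{dF04}. For $(5,4)$ we get the quintic del Pezzo surface, whose automorphism group $S_5$ has one conjugacy class of subgroups of order five. In the other cases we get the smooth members of the following families of weighted hypersurfaces, where $f_i$ is a form of degree $i$ and $\zeta$ is a primitive $p$-th root of unity.
\begin{center}
\begin{tabular}{c|l|l}
$(2,7)$ & $w^2=f_4(x,y,z)$ & $w\mapsto-w$\\
$(2,8)$ & $w^2=z^3+f_4(x,y)z+f_6(x,y)$ & $w\mapsto-w$\\
$(3,6)$ & $w^3=f_3(x,y,z)$ & $w\mapsto\zeta w$\\
$(3,8)$ & $w^2=z^3+f_6(x,y)$ & $z\mapsto\zeta z$\\
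$(5,8)$ & $w^2=z^3+\lambda x^4z+x(\mu x^5+y^5)$ & $y\mapsto\zeta y$
\end{tabular}
\end{center}
Each parameter space is a nonempty Zariski open subset of a vector space, so it is connected. Choose invariant K\"ahler forms in the class $c_1$ along a path and apply Moser's lemma again. Any two members are then equivariantly symplectomorphic, which proves uniqueness. Existence on the given $(X,\omega)$ follows because cohomologous symplectic forms on a rational surface are diffeomorphic \cite{LiLiu01}.
\end{proof}

\section{An action which is not K\"ahler}\label{sec: example}

The obstruction will be a collinearity that holds for every holomorphic action but is not forced symplectically. To remove the offending lines we smooth their contractions locally, which has an effect similar to the negative inflation of Li-Usher \cite{LiUs06}.

Let $\zeta=e^{2\pi i/3}$. Let $G\cong(\Z/3)^2$ be the subgroup of $PGL_3(\C)$ generated by $\mathrm{diag}(1,\zeta,\zeta^2)$ and the cyclic permutation of the coordinates. Twelve points have nontrivial stabilizer, namely the three coordinate points and the nine points $(1:\zeta^a:\zeta^b)$. They form four orbits of size three, one for each subgroup of order three.

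The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ form the dual Hesse arrangement. Each contains four of the twelve points, each point lies on three of the lines, and there are no other intersections. The group permutes the lines simply transitively.

Let $X$ be the blow-up at the twelve points. The lines become disjoint $(-3)$-curves $C_1,\dots,C_9$. Put
$$L=4H-\sum_{i=1}^{12}E_i=H+\frac13\sum_{k=1}^9C_k.$$
Then $L^2=4$ and $L\cdot C_k=0$. The second expression, together with $L\cdot E_i=1$, shows that $L$ is positive on every other curve.

\begin{lemma}\label{lem: form}
There is an invariant symplectic form $\omega$ on $X$ in the class $L$ which is deformation equivalent to an invariant K\"ahler form.
\end{lemma}

\begin{proof}
By \cite{Ar62}, the curves $C_k$ can be contracted to give a projective surface $\overline X$. The class $L$ descends to an ample class, by Nakai's criterion. Each singular point of $\overline X$ is the vertex of a cone over the twisted cubic in $\C^4$.

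Take an invariant K\"ahler form on $\overline X$ in this class. Near a singular point it has a potential $\psi$ that is the restriction of a smooth strictly plurisubharmonic function on $\C^4$. After subtracting a pluriharmonic function, we have $\psi\ge c|z|^2$ and $\psi(0)=0$. Replace $\psi$ by its regularized maximum with $\lambda|z|^2+\eta$, where $0<\lambda<c$ and $\eta>0$ is small. Do this at one singular point and transport the change by $G$. The pull-back to $X$ is an invariant closed form $\alpha$ in class $L$. It is K\"ahler off the $C_k$, and it equals $\lambda i\partial\bar\partial|z|^2$ near each of them.

For $s\in\C$ consider
$$M_s=\{(z,[a:b])\in\C^4\times\CP^1\ :\ a(z_0,z_1,z_2)=b(z_1+s,z_2,z_3)\}.$$
These are affine line bundles over $\CP^1$ and form a smooth family. The surface $M_0=\mathcal{O}(-3)$ is the resolution of the cone. For $s\neq0$, the two vectors $(z_0,z_1,z_2)$ and $(z_1+s,z_2,z_3)$ never vanish together, so $M_s$ embeds in $\C^4$.

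Identify a small neighborhood $U\subset M_0$ of $C_1$ with open subsets of $M_s$, smoothly in $s$. Let $\beta_s$ be the pull-back to $U$ of the standard primitive of $\lambda i\partial\bar\partial|z|^2$ under $M_s\to\C^4$. Let $\chi$ be a cut-off supported in $U$ and equal to $1$ near $C_1$. Put
$$\omega=\alpha+d\big(\chi(\beta_s-\beta_0)\big)$$
on $U$, transport this by $G$ to the other eight curves, and put $\omega=\alpha$ elsewhere. Then $\omega$ is invariant and $[\omega]=L$.

Fix a small $s\neq0$. Where $\chi=1$, the form $\omega$ is K\"ahler for the complex structure of $M_s$. On the rest of $U$ it is close to the K\"ahler form $\alpha$. So it tames the structure $J_s$ obtained by interpolating between the complex structures of $M_s$ and $X$ as in (\ref{eq: interpolate}). As $J_s$ is close to the complex structure of $X$, it is also tamed by a fixed invariant K\"ahler form on $X$. The segment between the two forms is the required deformation.
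\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonKahler}]
Let $\omega$ be as in Lemma \ref{lem: form}, and suppose it tames an invariant integrable structure $J$.

The class $L$ is integral and $L\cdot E_i=1$, so the $E_i$ are exceptional classes of minimal area. By Lemma 1.2 of \cite{Pi08}, each is represented by an embedded $J$-holomorphic sphere. These spheres are disjoint and are permuted by $G$. Contracting them gives a rational surface with $b_2=1$, that is, $\CP^2$. It carries an effective holomorphic action of $G$ with four orbits of size three, whose stabilizers are the four subgroups of order three.

A subgroup of $PGL_3(\C)$ isomorphic to $(\Z/3)^2$ is conjugate either to the diagonal one or to the one we started with. In the diagonal group, $\mathrm{diag}(1,\zeta,\zeta^2)$ fixes only points that are fixed by the whole group. So the diagonal group is excluded, and the twelve points are those of the dual Hesse arrangement.

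Four of them therefore lie on a line. The proper transform of this line is a $J$-holomorphic curve of area $4-4=0$, which is impossible.
\end{proof}

\end{document}
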